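\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\LG}{\mathbb{LG}}
\newcommand{\EE}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dvol}{dvol}

\title{Degrees of secants of Lagrangian Grassmannians\\ and of other homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an asymptotic formula for the degrees of higher secant varieties of rational homogeneous varieties.
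For Lagrangian Grassmannians, ordinary Grassmannians, spinor varieties and products of lines,
the $r$-th secant variety of $X$ has degree $(1-o(1))(\deg X)^r/r!$
for all $r$ up to the generic rank divided by a polynomial in $\dim X$.
This follows from an estimate valid for every homogeneous embedding.
We write the degree as a Gaussian integral, transport the integrand by a symplectic flow,
and show that almost no trajectory of the flow escapes.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $N$, and let $X\subset\PP(V)$ be an irreducible variety of dimension $D-1$.
Its $r$-th secant variety $\sigma_r(X)$ is the smallest variety containing the linear span of any $r$ points of $X$.

The first two invariants of $\sigma_r(X)$ are its dimension and its degree.
For homogeneous $X$ much is known about the dimension.
Veronese varieties were settled by Alexander and Hirschowitz \cite{AH95}.
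For the Lagrangian Grassmannian $\LG(n,2n)$, Boralevi and Buczy\'nski \cite{BB11} found the dimension when $r\le4$,
and further cases were treated in \cite{FMR18}.
Blomenhofer and Casarotti \cite{BC23} then proved, for every homogeneous embedding,
that $\sigma_r(X)$ has the expected dimension when $r\le N/D-D$.
They also proved that the generic rank, the least $r$ with $\sigma_r(X)=\PP(V)$, lies between $N/D$ and $N/D+D$.

Far less is known about the degree. The available formulas concern curves, surfaces, matrices of bounded rank,
or the cases $r\le3$; see Section~\ref{known}.
B\'ezout's theorem gives the upper bound $(\deg X)^r/r!$.
The excess in this bound comes from all the linearly dependent configurations of at most $r$ points of $X$,
and there is no description of these for large $r$.

We prove that the excess is negligible in a very wide range. Our model case is $X=\LG(n,2n)$ in its minimal embedding, where
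\begin{gather*}
 D=\binom{n+1}{2}+1,\qquad N=\frac1{n+2}\binom{2n+2}{n+1},\\
 \deg X=2^{\binom n2}\,(D-1)!\,\prod_{i=1}^n\frac{(i-1)!}{(2i-1)!}.
\end{gather*}

\begin{thm}\label{thm LG}
There is an absolute constant $C$ such that the following holds for $X=\LG(n,2n)$.
\begin{itemize}
\item If $Cn^{10}r<N$, then
\[
 \Big(1-\frac{Cn^{10}r}{N}\Big)\frac{(\deg X)^r}{r!}\ \le\ \deg\sigma_r(X)\ \le\ \frac{(\deg X)^r}{r!}.
\]
\item If $n\ge C$ and $rD\le N-N^{5/6}$, then $\log\deg\sigma_r(X)=\frac12rn^2(\log n+O(1))$, uniformly in $r$.
\end{itemize}
\end{thm}

The generic rank is of order $4^n/n^{7/2}$. So the first item gives the degree, up to a factor $1-o(1)$,
for exponentially many values of $r$, and its range stops short of the generic rank only by a factor of order $n^7$.
It is a special case of our main result.

\begin{thm}\label{thm main}
There is an absolute constant $C$ with the following property.
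Let $X\subset\PP(V)$ be a rational homogeneous variety in any homogeneous embedding.
Let $r,q\ge1$, put $N_q=\dim H^0(X,\mathcal O(q))$, and suppose that
\[
 \varepsilon:=C\,N^{4/D}\,(D\log N)^3\left(\frac rN+\Big(\frac{r^2}{N_q}\Big)^{1/q}\right)<1.
\]
Then
\[
 (1-\varepsilon)\,\frac{(\deg X)^r}{r!}\ \le\ \deg\sigma_r(X)\ \le\ \frac{(\deg X)^r}{r!}.
\]
\end{thm}

In Section~\ref{examples} we evaluate $\varepsilon$ for Lagrangian and ordinary Grassmannians
and for spinor, Segre and Veronese varieties. Nearer to the generic rank we have a coarser estimate.

\begin{thm}\label{thm coarse}
There is an absolute constant $C$ with the following property.
Let $X\subset\PP(V)$ be a rational homogeneous variety in any homogeneous embedding, and let $0<\beta<1$.
If $N_2\ge C\beta^{-5}D^3N$ and $rD\le(1-\beta)N$, then
\[
 8^{-r}e^{-(1+\beta)rD}\,\frac{(\deg X)^r}{r!}\ \le\ \deg\sigma_r(X)\ \le\ \frac{(\deg X)^r}{r!}.
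\]
\end{thm}

In Section~\ref{average} we express the degree as an average, over $r$-tuples of points,
of a weighted Gram determinant of their tangent spaces.
This alone gives the asymptotic formula when $r^2D^2=o(N)$.
For larger $r$ the determinant is typically small, and this must be compensated exactly by the weight.
We obtain the compensation from Moser's flow \cite{Mos65} between two K\"ahler forms on the space of $r$-tuples:
the relative excess is at most the probability that a random trajectory breaks down.
This probability is bounded in Section~\ref{flow}, using a chart which is uniform over all homogeneous varieties
(Section~\ref{chart}) and an estimate for random tangent spaces (Section~\ref{tangent}).
Theorem~\ref{thm coarse} is proved in Section~\ref{coarse}.

Our method does not give the asymptotic formula all the way up to the generic rank,
but we expect the formula to persist.

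\begin{conj}
Let $X=\LG(n,2n)$, and let $m_r$ be the number of ways to write a general vector of the cone over $\sigma_r(X)$
as an unordered sum of $r$ vectors of the cone over $X$. As $n\to\infty$, we have
$m_r\deg\sigma_r(X)=(1-o(1))(\deg X)^r/r!$, uniformly in $r\le N/D$.
\end{conj}

\section{Known cases}\label{known}

For $r=2$ and $X$ smooth, the degree is computed by the double point formula; see \cite{CS07} for toric varieties.
Choi \cite{Cho23} gives a formula for $r=3$ under an assumption of higher very ampleness.
For sufficiently positive curves there is a classical formula for every $r$.
For sufficiently positive surfaces the formula was conjectured by Lehn \cite{Leh99} and proved in \cite{Voi19,MOP19}.
Varieties of matrices of bounded rank, which are defective secant varieties, are treated in \cite{HT84}.

For arbitrary non-degenerate $X$, Ciliberto and Russo \cite[Theorem~4.2]{CR06} proved that
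$\deg\sigma_r(X)\ge\binom{k+r}{r}$, where $k$ is the codimension of $\sigma_r(X)$.
For $\LG(n,2n)$ the logarithm of this bound is $O(rn)$, against $\frac12rn^2\log n$ in Theorem~\ref{thm LG}.

The formula of Theorem~\ref{thm main} does need a hypothesis beyond $r\ll N/D$.
The rational normal curve of degree $m$ has $\deg\sigma_r=\binom{m-r+1}{r}$,
and this is asymptotic to $m^r/r!$ only when $r=o(\sqrt m)$.

\section{Notations and definitions}

We work over $\CC$ and assume $D\ge2$.
The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.
Hermitian products are linear in the first argument, and $|\cdot|$ is the Hermitian norm, also on direct sums.
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

Let $\hat X\subset V$ be the affine cone over $X$, and let $\hat T_x\subset V$ be its tangent space at a smooth point $x$.
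The addition map
\[
 \pi_r\colon\hat X^r\to V,\qquad \pi_r(x_1,\dots,x_r)=x_1+\dots+x_r,
\]
has dense image in the cone over $\sigma_r(X)$.

\begin{defn}
If $\pi_r$ is generically finite onto its image, the \emph{B\'ezout ratio} is
\[
 b_r=\frac{\deg\pi_r\cdot\deg\sigma_r(X)}{(\deg X)^r}.
\]
Otherwise we set $b_r=0$.
\end{defn}

We always have $b_r\le1$. Indeed, the numerator counts the points of the preimage of a general affine subspace of codimension $rD$.
This preimage is a finite linear section of $\hat X^r\subset V^r$, a variety of degree $(\deg X)^r$.

We say that $X$ is \emph{homogeneous} if $V=V_\lambda$ is an irreducible representation of a connected semisimple group $G$
and $X$ is the orbit of the highest weight line. Then $N_q=\dim V_{q\lambda}$.

\begin{lem}\label{identifiable}
If $X$ is homogeneous and $r+1\le N/D-D$, then $\deg\pi_r=r!$. Thus $\deg\sigma_r(X)=b_r(\deg X)^r/r!$.
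\end{lem}

\begin{proof}
By \cite[Corollary~3.5]{BC23}, an invariant variety in an irreducible representation is not $m$-defective for $m\le N/D-D$.
By \cite[Theorem~1.5]{MM22}, if $(r+1)D\le N$, if $X$ is not $(r+1)$-defective and if its Gauss map is non-degenerate,
then a general point of $\sigma_r(X)$ has a unique decomposition up to order.
Our $X$ is smooth and not linear, so its Gauss map is finite \cite{Zak93}.
\end{proof}

We use three standard inequalities from probability.
\begin{enumerate}
\item[(P1)] If $W_l$ are finitely many independent random positive semidefinite $m\times m$ matrices, then
\[
 \EE\Big\|\sum_l W_l\Big\|\le2\Big\|\sum_l\EE W_l\Big\|+C\log(2m)\,\EE\max_l\|W_l\|.
\]
This goes back to Rudelson \cite{Rud99}; see \cite[Theorem~A.1]{CGT12} and \cite[\S5]{Tro15}.

\item[(P2)] If $f$ is a real $\ell$-Lipschitz function on the torus $(S^1)^r\subset\CC^r$ with its uniform measure, then
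$\operatorname{Var}f\le C\ell^2$, and $\Prob(f\ge\EE f+a)\le e^{-ca^2/\ell^2}$ for $a>0$.
These follow from the Gaussian inequalities \cite[Theorems~3.20 and~5.6]{BLM13},
since the uniform measure is the image of the Gaussian measure on $\mathbb R^r$ under a $C$-Lipschitz map.

\item[(P3)] (Efron--Stein) If $f$ is a function of independent variables, and $f_i$ is a function of all of them but the $i$-th,
then $\EE|f-\EE f|^2\le\sum_i\EE|f-f_i|^2$. See \cite[Theorem~3.1]{BLM13}.
\end{enumerate}

\section{The degree as an average}\label{average}

Fix a Hermitian product on $V$. By Wirtinger's theorem, an irreducible cone $\hat Y$ of dimension $m$
meets the ball of radius $R$ in a set of volume $\deg Y\cdot\pi^mR^{2m}/m!$. Hence
\begin{equation}\label{wirtinger}
 \int_{\hat Y}e^{-|y|^2}\dvol=\pi^m\deg Y.
\end{equation}
(Breiding and Santarsiero \cite{BS24} used volumes to compute the degree of another variety of tensors, the subspace variety.)
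In particular
\[
 \nu=\frac{e^{-|x|^2}\dvol}{\pi^D\deg X}
\]
is a probability measure on the smooth locus of $\hat X$. Under $\nu$, the variable $|x|^2$ has the Gamma distribution of shape $D$.

For an $r$-tuple $x=(x_1,\dots,x_r)$ of smooth points, let $P_j$ be the orthogonal projection onto $\hat T_{x_j}$.
The \emph{Gram operator} $\Gamma=(d\pi_r)^*d\pi_r$ acts on the external orthogonal sum $\bigoplus_j\hat T_{x_j}$ by
\[
 (\Gamma\xi)_j=\xi_j+P_j\sum_{l\ne j}\xi_l.
\]
The real Jacobian of $\pi_r$ is $\det\Gamma$. Applying \eqref{wirtinger} to $\sigma_r(X)$ and changing variables, we get
\begin{equation}\label{integral}
 b_r=\frac1{(\pi^D\deg X)^r}\int_{\hat X^r}\det\Gamma\; e^{-|\pi_r(x)|^2}\dvol
    =\int\det\Gamma\; e^{|x|^2-|\pi_r(x)|^2}\,d\nu^r.
\end{equation}
Let $Q_j$ be the orthogonal projection onto $(\hat T_{x_1}+\dots+\hat T_{x_{j-1}})^\perp$.
Gram--Schmidt orthogonalisation gives
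\begin{equation}\label{gram schmidt}
 \det\Gamma=\prod_{j=1}^r\det M_j,\qquad M_j=P_jQ_j|_{\hat T_{x_j}},\qquad 0\le M_j\le I.
\end{equation}

\begin{lem}\label{jensen}
We have $b_r\ge\int\det\Gamma\,d\nu^r$.
\end{lem}

\begin{proof}
Multiply the $x_j$ by independent uniform numbers of modulus one. This preserves $\nu^r$ and $\Gamma$,
and the average of $|\pi_r(x)|^2$ over these numbers is $|x|^2$. Now apply Jensen's inequality in \eqref{integral}.
\end{proof}

This already gives the asymptotic formula for small $r$, even for singular varieties.

\begin{prop}\label{small r}
If $X$ is invariant under a compact group acting irreducibly on $V$, then $b_r\ge1-\binom r2D^2/N$.
\end{prop}

\begin{proof}
Choose an invariant Hermitian product. By Schur's lemma $\EE P_j=(D/N)I$.
The projection $I-Q_j$ is independent of $P_j$ and has rank at most $(j-1)D$, so $\EE\tr(I-M_j)\le(j-1)D^2/N$.
Finally, $\det\Gamma\ge1-\sum_j\tr(I-M_j)$ by \eqref{gram schmidt}.
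\end{proof}

The rational normal curve shows that, in this generality, the range $r=o(\sqrt N)$ cannot be enlarged.

\section{Embedding and parametrisation}\label{chart}

From now on $X$ is homogeneous, and the Hermitian product is invariant under a maximal compact subgroup $K\subset G$.
Let $v_\lambda$ be a highest weight vector of norm one. The tangent space to $\hat X$ at $v_\lambda$ is an orthogonal sum
$\hat T=\CC v_\lambda\oplus T_0$. Let
\[
 U=\{x\in\hat X\mid\ip{x}{v_\lambda}=1\}.
\]
The next lemma is the reason why our constants depend neither on $G$ nor on $\lambda$.

\begin{lem}\label{big cell}
The orthogonal projection $U\to T_0$ is biholomorphic, and its inverse $\varphi$ satisfies $|\varphi(v)|^2\le e^{|v|^2}$.
\end{lem}

\begin{proof}
Let $(\ ,\ )$ be the Killing form. Choose an orthonormal basis $h_i$ of the Cartan subalgebra which acts by Hermitian operators.
For positive roots $\alpha$ choose root vectors $E_\alpha$, $F_\alpha$ with $(E_\alpha,F_\alpha)=1$ and $F_\alpha=E_\alpha^*$. Put
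\[
 H=(\lambda,\lambda)I-\sum_i\lambda(h_i)h_i.
\]
This operator acts on the weight space of weight $\chi$ by $(\lambda,\lambda-\chi)$.
Since $(\chi,\chi)\le(\lambda,\lambda)$, it is positive semidefinite with kernel $\CC v_\lambda$.

The maps $e^{-sH}$, for $s\in\mathbb R$, preserve $U$ and $T_0$ and commute with the projection.
As $s\to\infty$ they contract $U$ to $v_\lambda$ and $T_0$ to $0$.
The projection is biholomorphic near $v_\lambda$, so it is biholomorphic globally.

For the estimate we use Kostant's quadratic equations. The operator
\[
 \mathcal C=\sum_ih_i\otimes h_i+\sum_{\alpha>0}(E_\alpha\otimes F_\alpha+F_\alpha\otimes E_\alpha)
\]
commutes with $G$ and multiplies $v_\lambda\otimes v_\lambda$ by $(\lambda,\lambda)$. Therefore
\begin{equation}\label{kostant}
 \mathcal C(x\otimes x)=(\lambda,\lambda)\,x\otimes x\qquad\text{for all }x\in\hat X.
\end{equation}
Let $x=\varphi(v)$. For an operator $A$ write $\mu(A)=\ip{Ax}{x}/|x|^2$, and put $a=\mu(H)\ge0$.
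Pairing the first factor of \eqref{kostant} with $v_\lambda$ gives
\[
 Hx=\sum_\alpha c_\alpha F_\alpha x,\qquad c_\alpha=\ip{v}{F_\alpha v_\lambda}.
\]
The vectors $F_\alpha v_\lambda$ are orthogonal and span $T_0$. They have squared norm $(\lambda,\alpha)$,
and $H$ multiplies them by $(\lambda,\alpha)$. So $\sum|c_\alpha|^2=\ip{Hv}{v}$.

Pairing \eqref{kostant} with $x\otimes x$ gives
\[
 \sum_i\mu(h_i)^2+2\sum_\alpha|\mu(F_\alpha)|^2=(\lambda,\lambda).
\]
Moreover $\sum\mu(h_i)^2\ge2\sum\mu(h_i)\lambda(h_i)-(\lambda,\lambda)=(\lambda,\lambda)-2a$.
Thus $\sum|\mu(F_\alpha)|^2\le a$. By the Cauchy--Schwarz inequality,
$a^2=|\sum c_\alpha\mu(F_\alpha)|^2\le a\ip{Hv}{v}$, that is,
\[
 \ip{Hx}{x}/|x|^2\le\ip{Hv}{v}.
\]
Applied to the point $e^{-sH}x$, this says that $-\frac{d}{ds}\log|e^{-sH}x|^2\le-\frac d{ds}|e^{-sH}v|^2$.
Integrating over $s\in[0,\infty)$ we obtain $\log|x|^2\le|v|^2$.
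\end{proof}

We parametrise the cone by
\[
 \psi\colon\hat T\to\hat X,\qquad\psi(w)=(1+w_0)\varphi(v)\quad\text{for }w=w_0v_\lambda+v,\ v\in T_0.
\]
Then $\psi(0)=v_\lambda$, and the differential $\psi'(0)$ is the inclusion $\hat T\subset V$. We also have
\begin{equation}\label{euler}
 \psi(w)=\psi'(w)\eta(w),\qquad\text{where }\eta(w)=(1+w_0)v_\lambda.
\end{equation}
By Lemma~\ref{big cell}, $|\psi(w)|\le C$ for $|w|\le3$.
By Cauchy's estimates, the first two derivatives of $\psi$ have operator norm at most $C$ on the unit ball.

Define a positive semidefinite operator on $V$ by
\[
 S=\int_{|w|\le1}\psi'(w)\psi'(w)^*\,dw,
\]
where $dw$ is the uniform probability measure on the ball, and put $B=S^{1/2}$. Then
\begin{equation}\label{trace}
 \|S\|\le C,\qquad\tr S\le CD.
\end{equation}
The single operator $B$ controls all the tangent spaces near $v_\lambda$.

\begin{lem}\label{factorisation}
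There is an absolute constant $c_0\in(0,1)$ such that the following holds on the ball $|w|\le\rho:=c_0/\sqrt D$.
\begin{enumerate}
\item We have $|\psi'(w)u|\ge|u|/2$ for all $u\in\hat T$.
\item There are operators $A(w)\colon\hat T\to V$ and $A^\sharp(w)\colon V\to\hat T$ such that $\psi'(w)=BA(w)$,
and $\psi'(w)A^\sharp(w)B$ is the orthogonal projection onto $\hat T_{\psi(w)}$.
\item In the operator norm, $A$ and $A^\sharp$ are bounded by $C$ and are $C\sqrt D$-Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
Item 1 follows from the bound on $\psi''$ if $c_0\le1/2$ is small enough.

The Bergman kernel of the unit ball of $\CC^D$ shows that any vector-valued function $f$, holomorphic near the closed ball, satisfies
\[
 |f(w)|^2\le(1-|w|^2)^{-D-1}\int_{|w'|\le1}|f(w')|^2\,dw'.
\]
For $|w|^2\le1/D$ the factor is at most $8$. Apply this to the complex conjugate of $w\mapsto\psi'(w)^*y$, where $y\in V$.
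We get $|\psi'(w)^*y|^2\le8|By|^2$.
So the image of $\psi'(w)$ lies in the image of $B$, and $A(w):=B^{-1}\psi'(w)$ has norm at most $3$ for $|w|^2\le1/D$.
Here $B$ is inverted on its image.
Since $A$ is holomorphic, it is $6\sqrt D$-Lipschitz on the ball of half the radius.

Finally, put $A^\sharp=(\psi'^*\psi')^{-1}A^*$.
Then $\psi'A^\sharp B=\psi'(\psi'^*\psi')^{-1}\psi'^*$ is the required projection.
The bounds on $A^\sharp$ follow from item 1 and from those on $A$, $\psi'$ and $\psi''$.
\end{proof}

\section{Tangent space calculation}\label{tangent}

Random elements of $K$ are always taken with respect to the Haar measure.

\begin{lem}\label{moments}
Let $u\in\hat T$ be a unit vector, $|w|\le1$ and $y\in V$. For random $g\in K$ and every integer $q\ge1$,
\[
 \big(\EE|\ip{g\psi'(w)u}{y}|^{2q}\big)^{1/q}\le C|y|^2N_q^{-1/q}.
\]
\end{lem}

\begin{proof}
For $x\in\hat X$, the tensor $x^{\otimes q}$ lies in the irreducible submodule $V_{q\lambda}\subset V^{\otimes q}$. By Schur's lemma,
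\[
 \EE|\ip{gx}{y}|^{2q}=\EE|\ip{g\,x^{\otimes q}}{y^{\otimes q}}|^2\le|x|^{2q}|y|^{2q}/N_q.
\]
By Cauchy's formula, $\psi'(w)u$ is the average over $\theta$ of the vectors $e^{-i\theta}\psi(w+e^{i\theta}u)$.
These lie in $\hat X$ and have norm at most $C$. We conclude by Minkowski's inequality.
\end{proof}

Given $g_1,\dots,g_r\in K$, put $B_j=g_jB$ and $S_j=B_jB_j^*$.
Let $\Theta$ be the operator on $V^r$ with blocks $\Theta_{jl}=B_j^*B_l$ for $j\ne l$, and $\Theta_{jj}=0$. We set
\begin{equation}\label{kappa}
 \kappa=\|\Theta\|,\qquad Y_{jl}=\|B_j^*B_l\|_{HS}^2=\tr(S_jS_l),\qquad h=\max_j\sum_{l\ne j}Y_{jl}.
\end{equation}

\begin{prop}\label{random}
Suppose $rD\le N$, and put $\delta=r/N+(r^2/N_q)^{1/q}$. For independent random $g_1,\dots,g_r$,
\[
 \EE h\le CD^2\delta\log N,\qquad\EE\kappa^2\le CD^2\delta\log^2N.
\]
\end{prop}

\begin{proof}
By Schur's lemma and \eqref{trace}, $\EE S_l\le(CD/N)I$. So $\EE(Y_{jl}\mid g_j)\le CD^2/N$ for $j\ne l$.
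If $u_1,\dots,u_D$ is an orthonormal basis of $\hat T$, then
\[
 Y_{jl}=\sum_{a,b=1}^D\iint|\ip{g_l\psi'(w)u_a}{g_j\psi'(w')u_b}|^2\,dw\,dw'.
\]
Lemma~\ref{moments} gives $(\EE Y_{jl}^q)^{1/q}\le CD^2N_q^{-1/q}$, and hence
\[
 \EE\max_{j\ne l}Y_{jl}\le\Big(\sum_{j\ne l}\EE Y_{jl}^q\Big)^{1/q}\le CD^2\delta.
\]

We now decouple by a random partition, as in \cite{BT87}.
For $\mathcal I\subset\{1,\dots,r\}$ put $h_{\mathcal I}=\max_{j\in\mathcal I}\sum_{l\notin\mathcal I}Y_{jl}$, with $h_\emptyset=0$.
Let $\Theta_{\mathcal I}$ be obtained from $\Theta$ by keeping only the blocks with $j\in\mathcal I$ and $l\notin\mathcal I$.
Averaging over all subsets $\mathcal I$, we have
\[
 h\le4\operatorname*{avg}_{\mathcal I}h_{\mathcal I},\qquad\Theta=4\operatorname*{avg}_{\mathcal I}\Theta_{\mathcal I}.
\]
Fix $\mathcal I$ and condition on the $g_j$ with $j\in\mathcal I$.
Then $h_{\mathcal I}$ is the norm of the sum, over $l\notin\mathcal I$, of the independent matrices $\operatorname{diag}(Y_{jl})_{j\in\mathcal I}$.
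By (P1) we get $\EE h_{\mathcal I}\le CD^2\delta\log N$, which proves the first inequality.

For the second, let $B_{\mathcal I}\colon V^{\mathcal I}\to V$ be the row of operators $(B_j)_{j\in\mathcal I}$. Then
\[
 \Theta_{\mathcal I}\Theta_{\mathcal I}^*=\sum_{l\notin\mathcal I}B_{\mathcal I}^*S_lB_{\mathcal I}.
\]
The summands are conditionally independent and positive semidefinite.
The $l$-th one has trace $\sum_{j\in\mathcal I}Y_{jl}\le h$.
The conditional mean of the sum has norm at most $(CrD/N)\|B_{\mathcal I}^*B_{\mathcal I}\|$,
and $\|B_{\mathcal I}^*B_{\mathcal I}\|\le\|S\|+\kappa$.
The matrices have size at most $rN\le N^2$. So (P1) and convexity give
\[
 \EE\kappa^2\le\frac{CrD}{N}(1+\EE\kappa)+C\log N\cdot\EE h.
\]
With $a=CrD/N\le C$ we have $a\,\EE\kappa\le\frac12a^2+\frac12\EE\kappa^2$, and the second inequality follows.
\end{proof}

\section{The asymptotic formula}\label{flow}

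\subsection{The flow}

Let $\mathcal M\subset(\hat X\setminus0)^r$ be the open set where $\Gamma$ is invertible.
For $t\in[0,1]$ the operator $\Gamma_t=(1-t)I+t\Gamma$ is positive definite on $\mathcal M$.
Since $\hat X$ is a cone, $x$ is itself a tangent vector to $\mathcal M$ at $x$. So the equation
\begin{equation}\label{moser}
 \Gamma_t\,\dot x=-\tfrac12(\Gamma-I)x
\end{equation}
defines a smooth time-dependent vector field on $\mathcal M$. In components it reads
\begin{equation}\label{components}
 \dot x_j=-P_j\sum_{l\ne j}\big(\tfrac12x_l+t\dot x_l\big).
\end{equation}
Let $\Omega\subset\mathcal M$ be the set of initial points whose trajectory exists in $\mathcal M$ for all $t\in[0,1]$.
It is open, and stable under multiplication by non-zero scalars.

\begin{prop}\label{survival}
We have $b_r\ge\nu^r(\Omega)$.
\end{prop}

\begin{proof}
On $V^r$ consider the Hermitian forms
\[
 \ip{y}{z}_t=(1-t)\ip yz+t\Big\langle\sum_jy_j,\sum_jz_j\Big\rangle.
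\]
On tangent vectors to $\mathcal M$ we have $\ip{\xi}{\xi'}_t=\ip{\Gamma_t\xi}{\xi'}$.
Define a $1$-form on $\mathcal M$ by $\alpha_t(\xi)=\frac12\operatorname{Im}\ip{\xi}{x}_t$.
Its differential is the K\"ahler form $\omega_t(\xi,\xi')=\operatorname{Im}\ip{\xi'}{\xi}_t$, and
\[
 \omega_t^{rD}/(rD)!=\det\Gamma_t\,\dvol.
\]
Equation \eqref{moser} says that $\omega_t(\dot x,\cdot)=-\partial_t\alpha_t$.
By Cartan's formula, the flow $f_t\colon\Omega\to\mathcal M$ satisfies $f_t^*\omega_t=\omega_0$. Moreover, along a trajectory,
\[
 \frac d{dt}\ip xx_t=\ip{(\Gamma-I)x}{x}+2\operatorname{Re}\ip{\Gamma_t\dot x}{x}=0.
\]
So the open embedding $f_1$ pulls back $\det\Gamma\,e^{-|\pi_r(x)|^2}\dvol$ to $e^{-|x|^2}\dvol$.
Thus the part of the first integral in \eqref{integral} over $f_1(\Omega)$ contributes exactly $\nu^r(\Omega)$.
The remaining part is non-negative.
\end{proof}

\subsection{Most trajectories survive}

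We must show that \emph{each} of the $r$ points stays in its own small chart; a bound on the total displacement would not suffice.
To do this we fix the lines $\CC x_j$ and the norms $|x_j|$, and use only the randomness of the phases.

\begin{prop}\label{phases}
There is an absolute constant $c_*>0$ with the following property.
Let $rD\le N$, $L\ge1$, $a_1,\dots,a_r\in[1/L,1]$ and $g_1,\dots,g_r\in K$. Suppose the numbers \eqref{kappa} satisfy
\begin{equation}\label{hypothesis}
 h+\kappa^2\log N\le\frac{c_*}{L^2D}.
\end{equation}
Then, for uniform $\zeta\in(S^1)^r$, the point $(a_j\zeta_jg_jv_\lambda)_{j}$ lies in $\Omega$ with probability at least $1-1/N$.
\end{prop}

\begin{proof}
Put $s_j=a_j\zeta_j$ and $\tau=c_1/(L\sqrt D)$.
The absolute constant $c_1\le1$ is chosen in Step 1, and $c_*$ is then chosen small enough.
In particular $h/\tau^2$ and $\kappa^2\log N/\tau^2$ may be assumed smaller than any given absolute constant.
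For $y\in V$ let $[y]$ be the nearest point to $y$ in the ball of radius $\tau$ about the origin.
The map $y\mapsto[y]$ is $1$-Lipschitz and commutes with scalars of modulus one.

\medskip\noindent\emph{Step 1: a truncated system.}
Let $\mathcal E$ be the Banach space of continuous maps $J=(J_1,\dots,J_r)\colon[0,1]\to V^r$, with the norm $|J|_\infty=\max_t|J(t)|$.
Given $J\in\mathcal E$ and $\zeta$, define $w_j(t)\in\hat T$ by
\begin{equation}\label{w}
 s_j\dot w_j=-A^\sharp(w_j)[J_j(t)],\qquad w_j(0)=0.
\end{equation}
By Lemma~\ref{factorisation} we have $|\dot w_j|\le CL\tau$, and we choose $c_1$ so that this is at most $\rho/2$.
Then $w_j$ exists on $[0,1]$ and stays in the ball of radius $\rho/2$. Define $\Phi=\Phi(J,\zeta)\in\mathcal E$ by
\begin{equation}\label{Phi}
 \Phi_j(t)=A(w_j)\Big(\tfrac12s_j\eta(w_j)-tA^\sharp(w_j)[J_j(t)]\Big).
\end{equation}
We look for a solution of
\begin{equation}\label{fixed}
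 J=\Theta\,\Phi(J,\zeta).
\end{equation}

\medskip\noindent\emph{Step 2: the solution and its dependence on $\zeta$.}
Write $\Delta$ for the difference between the quantities attached to two pairs $(J,\zeta)$ and $(J',\zeta')$.
Solve \eqref{w} for $\dot w_j$. The result is Lipschitz with constant $CL\tau\sqrt D\le C$ in $w_j$,
with constant $CL$ in $J_j(t)$, and with constant $CL\tau\le C/\sqrt D$ in $\zeta_j$. By Gronwall's inequality,
\[
 |\Delta w_j(t)|\le C\Big(L\int_0^1|\Delta J_j|+\frac{|\Delta\zeta_j|}{\sqrt D}\Big).
\]
The right side of \eqref{Phi} is Lipschitz with constant $C\sqrt D$ in $w_j$, and with constant $C$ in each of $J_j(t)$, $\zeta_j$ and $t$. Hence
\[
 |\Delta\Phi_j(t)|\le C\Big(|\Delta J_j(t)|+L\sqrt D\int_0^1|\Delta J_j|+|\Delta\zeta_j|\Big).
\]
Taking the $\ell^2$ norm over $j$ and using Minkowski's inequality, we get
\begin{equation}\label{lipschitz}
 |\Delta\Phi|_\infty\le C\big(L\sqrt D\,|\Delta J|_\infty+|\Delta\zeta|\big).
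\end{equation}
By \eqref{hypothesis} we may assume $CL\sqrt D\,\kappa\le1/2$.
Then $J\mapsto\Theta\Phi(J,\zeta)$ is a contraction of $\mathcal E$, and \eqref{fixed} has a unique solution for every $\zeta$.
From now on $J$ and $\Phi$ refer to this solution, as functions of $\zeta$. By \eqref{fixed} and \eqref{lipschitz},
\begin{equation}\label{in zeta}
 |\Delta J|_\infty\le C\kappa|\Delta\zeta|,\qquad|\Delta\Phi|_\infty\le C|\Delta\zeta|.
\end{equation}

We also need continuity in time. Since $|\dot w_j|\le1/\sqrt D$, formula \eqref{Phi} gives
$|\Phi_j(t)-\Phi_j(t')|\le C(|t-t'|+|J_j(t)-J_j(t')|)$. Together with \eqref{fixed} and the smallness of $\kappa$, this yields
\begin{equation}\label{in time}
 |J(t)-J(t')|\le C\kappa\sqrt r\,|t-t'|.
\end{equation}

\medskip\noindent\emph{Step 3: the truncation is rarely active.}
Multiplying both $\zeta$ and $J$ by a number of modulus one leaves the $w_j$ unchanged, and multiplies $\Phi$ by the same number.
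By uniqueness, the solution has this symmetry. Therefore $\EE\Phi(t)=0$ for each $t$.
By \eqref{in zeta} and (P2) we get $\EE|\ip{\Phi(t)}{y}|^2\le C|y|^2$ for every $y\in V^r$.
Now $J_j(t)=\sum_l\Theta_{jl}\Phi_l(t)$. Summing over its coordinates in an orthonormal basis of $V$, we obtain
\[
 \EE|J_j(t)|^2\le C\sum_l\|\Theta_{jl}\|_{HS}^2\le Ch\le(\tau/4)^2.
\]
By \eqref{in zeta}, the function $\zeta\mapsto|J_j(t)|$ is $C\kappa$-Lipschitz. So (P2) and \eqref{hypothesis} give
\[
 \Prob\big(|J_j(t)|\ge\tau/2\big)\le e^{-c\tau^2/\kappa^2}\le N^{-4}.
\]
Take the union over all $j$ and all $t\in\{0,\frac1N,\dots,1\}$. Its probability is at most $r(N+1)N^{-4}\le1/N$.
By \eqref{in time}, $J$ varies by at most $C\kappa\le\tau/2$ between two consecutive such times.
Thus with probability at least $1-1/N$ we have
\begin{equation}\label{inactive}
 [J_j(t)]=J_j(t)\qquad\text{for all }j\text{ and all }t\in[0,1].
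\end{equation}

\medskip\noindent\emph{Step 4: the trajectory.}
Assume \eqref{inactive}, and put $x_j(t)=s_jg_j\psi(w_j(t))\in\hat X\setminus0$. By \eqref{w},
\[
 \dot x_j=-g_j\psi'(w_j)A^\sharp(w_j)J_j.
\]
Using \eqref{euler} and $g_j\psi'=B_jA$, we find $\frac12x_j+t\dot x_j=B_j\Phi_j$. So \eqref{fixed} says that
\[
 J_j=Bg_j^{-1}\sum_{l\ne j}\big(\tfrac12x_l+t\dot x_l\big).
\]
By Lemma~\ref{factorisation}, the operator $g_j\psi'(w_j)A^\sharp(w_j)Bg_j^{-1}$ is the projection $P_j$ onto $\hat T_{x_j}$.
Hence $x(t)$ satisfies \eqref{components}.

It remains to check that $x(t)\in\mathcal M$. By Lemma~\ref{factorisation}, any $\xi_j\in\hat T_{x_j}$
can be written as $B_jy_j$ with $|y_j|\le C|\xi_j|$. Then
\[
 |\ip{(\Gamma-I)\xi}{\xi}|=|\ip{\Theta y}{y}|\le C\kappa|\xi|^2\le\tfrac12|\xi|^2.
\]
So $\Gamma$ is invertible along the whole trajectory, and $x(0)\in\Omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm main}}

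We take the constant in the theorem so large that $\varepsilon<1$ implies $N\ge2rD^3$.
Then $r+1\le N/D-D$. By Lemma~\ref{identifiable} and Proposition~\ref{survival}, it is enough to show that $\nu^r(\Omega)\ge1-\varepsilon$.

The group $K$ is transitive on $X$. So a $\nu^r$-random point has the form $(R_j\zeta_jg_jv_\lambda)_j$,
where all the variables are independent, the $\zeta_j$ and $g_j$ are uniform, and $R_j^2$ has the Gamma distribution of shape $D$.

Put $L=eN^{2/D}$. By the Chernoff bound, the tail of $R_j^2$ beyond $aD$ has probability at most $(ae^{1-a})^D$;
this is the lower tail if $a<1$ and the upper tail if $a>1$.
Both for $a=1/L$ and for $a=L$ the bound is at most $(e/L)^D=N^{-2}$.
So with probability at least $1-2/N$ all the numbers $a_j=R_j/\sqrt{DL}$ lie in $[1/L,1]$.

By Markov's inequality and Proposition~\ref{random}, condition \eqref{hypothesis} fails with probability at most $CL^2D^3\delta\log^3N$.
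Since $\Omega$ is stable under scaling, Proposition~\ref{phases} gives
\[
 1-\nu^r(\Omega)\le\frac3N+CN^{4/D}(D\log N)^3\delta.
\]
As $\delta\ge1/N$, the first term is absorbed by the second. \qed

\section{Secants near the generic rank}\label{coarse}

Here we estimate the average in Lemma~\ref{jensen} directly.

\begin{proof}[Proof of Theorem~\ref{thm coarse}]
Since $N_2\le N^2$, the hypothesis gives $\beta N\ge D^2+D$. So Lemma~\ref{identifiable} applies, and we need a lower bound for $b_r$.

Let $R=\lfloor(1+\beta/4)r\rfloor$, so that $RD\le(1-\beta/2)N$.
Take $R$ independent $\nu$-random points, with $Q_j$ and $M_j$ as in \eqref{gram schmidt}.
By Schur's lemma $\EE Q_j=\gamma_jI$, where
\[
 \gamma_j\ge1-(j-1)D/N\ge\beta/2.
\]

We first show that $M_j$ is usually close to $\gamma_jI$.
Omitting the $i$-th point, for $i<j$, replaces $Q_j$ by $Q_j+\Pi_i$.
Here $\Pi_i$ is an orthogonal projection of rank at most $D$, whose distribution is $K$-invariant.
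Let $u,u'\in\hat T$ be unit vectors, and let $g\in K$ be random and independent of the points.
Apply Lemma~\ref{moments}, with $q=2$ and $w=0$, to the vectors of an orthonormal basis of the image of $\Pi_i$. This gives
\[
 \EE|\Pi_iu|^4=\EE|\Pi_igu|^4\le CD^2/N_2.
\]
Hence $\EE|\ip{\Pi_iu}{u'}|^2\le CD^2/N_2$, and by (P3) the variance of $\ip{Q_ju}{u'}$ is at most $CRD^2/N_2$.
By invariance, the eigenvalues of $M_j$ are distributed as those of the compression of $Q_j$ to $\hat T$.
Summing over the $D^2$ matrix entries, we obtain
\[
 \EE\|M_j-\gamma_jI\|_{HS}^2\le CD^3N/N_2.
\]

Call $j$ \emph{good} if $M_j\ge(1-\beta/4)\gamma_jI$, and \emph{bad} otherwise.
By Markov's inequality, $j$ is bad with probability at most $C\beta^{-4}D^3N/N_2$.
This is at most $\beta/16$ if the constant in the theorem is large enough.
So the expected number of bad indices is at most $\beta r/8$.
Since $R-r+1>\beta r/4$, with probability at least $1/2$ there is a set $\mathcal I$ of $r$ good indices.

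Let $\Gamma_{\mathcal I}$ be the Gram operator of these $r$ points.
Omitting points can only increase the operators $M_j$. So by \eqref{gram schmidt},
\[
 \det\Gamma_{\mathcal I}\ge\prod_{j=1}^R\Big(\Big(1-\frac\beta4\Big)\Big(1-\frac{(j-1)D}N\Big)\Big)^D
 \ge\Big(1-\frac\beta4\Big)^{RD}e^{-RD}\ge e^{-(1+\beta)rD}.
\]
For the middle inequality we compared a left Riemann sum with the integral $\int_0^\theta\log(1-t)\,dt\ge-\theta$, where $\theta=RD/N$.
Summing over all subsets of size $r$ gives
\[
 \binom Rr\int\det\Gamma\,d\nu^r\ge\frac12e^{-(1+\beta)rD}.
\]
Since $\binom Rr\le4^r$, we conclude by Lemma~\ref{jensen}.
\end{proof}

\section{Lagrangian Grassmannians and other examples}\label{examples}

Since $N_2\le N^2$, the choice $q=2$ in Theorem~\ref{thm main} gives
\begin{equation}\label{q2}
 \varepsilon\le C\,N^{4/D}(D\log N)^3\,\frac r{\sqrt{N_2}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm LG}]
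For $X=\LG(n,2n)$, Weyl's dimension formula gives
\[
 N_2=\frac{12(2n+3)}{(n+3)^2(n+4)}\,N^2\ge\frac{cN^2}{n^2}.
\]
We have $\log N\le Cn$ and $n^2/2\le D\le2n^2$, so $N^{4/D}\le C$.
Thus \eqref{q2} becomes $\varepsilon\le Cn^{10}r/N$, which is the first item.

For the second, take $\beta=N^{-1/6}$. As $N$ grows exponentially with $n$, the hypothesis of Theorem~\ref{thm coarse} holds for large $n$.
Since $\log r!\le r\log N$, we get $\log\deg\sigma_r(X)=r\log\deg X+O(rn^2)$.
By Stirling's formula, $\log\deg X=\frac12n^2\log n+O(n^2)$.
\end{proof}

The same computation applies to the other classical families. In each of them $N^{4/D}$ is bounded.
\begin{itemize}
\item For the Grassmannian $\GG(k,n)$ with $k\le n/2$ we have $N=\binom nk$ and $N_2=\frac1{k+1}\binom nk\binom{n+1}k$.
So $\varepsilon\le Ck^7(n\log n)^3\,r/N$.

\item For the spinor variety of dimension $\binom n2$ we have $N=2^{n-1}$ and $N_2=\frac12\binom{2n}n$.
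So $\varepsilon\le Cn^{10}r/2^n$.

\item For the Segre product $(\PP^1)^k$ we have $N_q=(q+1)^k$.
Taking $q=4$ gives $\varepsilon\le Ck^6\big(r/2^k+(4/5)^{k/4}\big)$ for $r\le2^k$. Thus
\[
 \deg\sigma_r\big((\PP^1)^k\big)=(1-o(1))\,\frac{(k!)^r}{r!}\qquad\text{for }r=o(2^k/k^6),
\]
while the generic rank is asymptotic to $2^k/k$.

\item For the Segre product $(\PP^{n-1})^k$ and the Veronese variety $v_k(\PP^{n-1})$, with $k$ fixed and $n\to\infty$,
the numbers $D$, $N$ and $N_2$ have orders $n$, $n^k$ and $n^{2k}$.
For $k\ge4$, Theorem~\ref{thm main} gives the asymptotic formula when $r=o(n^{k-3}/\log^3n)$.
For $k\ge3$, Proposition~\ref{small r} and Lemma~\ref{identifiable} give it when $r=o(n^{k/2-1})$,
which is the better range for $k=3,4$.
\end{itemize}

\end{document}
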